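\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\def\Q{{\bf Q}}\def\Z{{\bf Z}}
\def\A{{\cal A}}\def\B{{\cal B}}\def\U{{\cal U}}\def\LL{{\cal L}}\def\T{{\cal T}}
\def\bQ{\bar{Q}}\def\hL{\hat{L}}
\def\ad{{\rm ad}\,}\def\diag{{\rm diag}}
\def\pf{\noindent Proof.\ }\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{$L$ operators and Drinfeld's generators\\ without the multiplicative formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hayaishi and Miki, which expresses the Gauss
components of the $L$ operators by Drinfeld's generators for
$g=A_l^{(1)},B_l^{(1)},C_l^{(1)},D_l^{(1)}$. The isomorphism between the $L$ operator
algebra and $U_q(g)$, on which that theorem rests, is also proved, in the twisted
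classical cases as well. No PBW basis, no product formula for the universal $R$ matrix
and no specialization at $q=1$ is used.
\end{abstract}

\section{Introduction}

A quantum affine algebra has three presentations: by Chevalley generators \cite{Dr1},
\cite{J1}, by Drinfeld's generators \cite{Dr2}, and by $L$ operators \cite{FRT},
\cite{RS}. Beck \cite{Be} related the first two through the braid group. Ding and
Frenkel \cite{DF} found that for $\widehat{gl_n}$ Drinfeld's generators can be read off
from the Gauss decomposition of the $L$ operators, and Hayaishi and Miki \cite{HM}
extended this to all nontwisted classical types. The result of \cite{HM} has two parts.
The first is that the $L$ operator algebra is isomorphic to $U_q(g)$. It is proved there
by specializing at $q=1$ and counting dimensions. The second is the explicit
correspondence. It is derived from the multiplicative formula of the universal $R$
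matrix \cite{KT1}, \cite{Da1}, which requires PBW bases and the pairing of all root
vectors. The same formula is used by Frenkel and Mukhin \cite{FM} and by Jing, Liu and
Molev \cite{JLM1}, \cite{JLM2}; the last two papers also verify Drinfeld's relations for
the Gauss components by a reduction of the rank. For finite type, other approaches to
the first part are given in \cite{GRW}, \cite{RW}, \cite{HT}.

Here we obtain both parts from one identity. The $RLL$ relations say that $L^\pm(z)$
intertwine the coproduct with its opposite. For a skew primitive element which vanishes
in $U_q(g)$, the identities for $L^+$ and for $L^-$ are in conflict unless the element
is zero or belongs to an imaginary weight. This yields all the defining relations of
$U_q(g)$ at once, and so an inverse map. For the element $h_{i,\pm1}$, the identity
equates an upper triangular matrix with a lower triangular one. Both are then diagonal,
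and Drinfeld's currents appear as geometric series.

Several ingredients are borrowed. The recursion in Lemma \ref{lm:onto} is the one which
characterizes the quasi-$R$ matrix \cite[4.1.2]{Lt}, and the removal of a scalar series
by one extra relation is familiar from Yangians \cite{Dr1}, \cite{W}. The idea of
determining a triangular factor of the $R$ matrix by its commutator with the first loop
Cartan generator is due to Gautam, Toledano Laredo and Wendlandt \cite{GTW}, for
Yangians. For quantum affine algebras, the equations (\ref{eq:split}) are known for the
factors of the multiplicative formula; see \cite{KT2}, \cite{EKP} and
\cite[Proposition 2.2]{Z}. Lemma \ref{lm:cop} is a case of the coproduct formulas of
\cite{Be}, \cite{Da1}, and (\ref{eq:e0}) is a form of Beck's expression for $e_0$; we
prove both. What we add is Lemma \ref{lm:van} with its use in section 3, and the direct
derivation of (\ref{eq:split}). We quote textbook facts from \cite{Lt} and \cite{Ja}, the
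standard construction of $L$ operators, and Beck's theorem; the last two are needed
already to state the result. No result of \cite{HM} is used, although we keep its
normalizations.

Section 2 contains the notations. In section 3 we prove the isomorphism. In section 4 we
compute the coproduct of $h_{i,\pm1}$ and its action on the vector representation. The
correspondence is proved in section 5.

\section{Notations}

\subsection{}
Let $g$ be one of $A_l^{(1)}$ $(l\ge1)$, $B_l^{(1)}$ $(l\ge3)$, $C_l^{(1)}$ $(l\ge2)$,
$D_l^{(1)}$ $(l\ge4)$, $A_{2l}^{(2)}$ $(l\ge1)$, $A_{2l-1}^{(2)}$ $(l\ge3)$,
$D_{l+1}^{(2)}$ $(l\ge2)$, with Cartan matrix $(a_{ij})_{0\le i,j\le l}$ and dual Coxeter
number $h^\vee$. The vertices are numbered as in \cite{Kac}, the order being reversed for
$A_{2l}^{(2)}$. On the $\Q$ vector space with basis $\alpha_0,\dots,\alpha_l,\Lambda_0$ we
have the symmetric form $(\alpha_i|\alpha_j)=d_ia_{ij}$,
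$(\alpha_i|\Lambda_0)=d_0\delta_{i0}$, $(\Lambda_0|\Lambda_0)=0$, where the $d_i$ are
coprime positive integers. Put $Q=\oplus_{i\ge0}\Z\alpha_i$ and
$\bQ=\oplus_{i\ge1}\Z\alpha_i$, and let $Q_+$, $\bQ_+$ be their positive cones. The null
root is $\delta=\alpha_0+\theta$ with $\theta\in\bQ_+$. Define
$\omega_i^\vee\in\Q\otimes\bQ$ by $(\omega_i^\vee|\alpha_j)=\delta_{ij}$
$(1\le i,j\le l)$. Set $\epsilon_1=d_1\omega_1^\vee$ (twice this for $A_2^{(2)}$),
$\epsilon_i=\epsilon_1-\alpha_1-\cdots-\alpha_{i-1}$, and
$$
\Gamma=\Z\epsilon_1\oplus\cdots\oplus\Z\epsilon_l\oplus\Z\delta\oplus\Z\Lambda_0/d_0
\supset Q .
$$

\subsection{}
Let $F=\Q(q)$, $q_i=q^{d_i}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. An element $x$
is said to have weight $\mu$ if $k_\lambda xk_{-\lambda}=q^{(\lambda|\mu)}x$ for all
$\lambda\in\Gamma$. The $F$ algebra $\U=U_q^\Gamma(g)$ has generators $e_i$, $f_i$
$(0\le i\le l)$ and $k_\lambda$ $(\lambda\in\Gamma)$. The map $\lambda\mapsto k_\lambda$
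is a group homomorphism, $e_i$ and $f_i$ have weights $\alpha_i$ and $-\alpha_i$, and the
following elements vanish:
\begin{gather}
[e_i,f_j]-\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\label{eq:ef}\\
\sum_{r+s=1-a_{ij}}(-1)^re_i^{(r)}e_je_i^{(s)},\qquad
\sum_{r+s=1-a_{ij}}(-1)^rf_i^{(r)}f_jf_i^{(s)}\qquad(i\ne j).\label{eq:serre}
\end{gather}
Here $k_i=k_{\alpha_i}$, and $e_i^{(r)}$, $f_i^{(r)}$ are the divided powers. The
coproduct is
\begin{equation}
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\quad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i,\quad
\Delta(k_\lambda)=k_\lambda\otimes k_\lambda,\label{eq:Delta}
\end{equation}
and $\Delta'$ denotes the opposite one. Allowing only $\lambda\in Q\oplus\Z\Lambda_0/d_0$,
or only $\lambda\in Q$, we get subalgebras $U\supset U'$. The $e_i$ and the $f_i$ generate
$U^+$ and $U^-$, with weight spaces $U^\pm_{\pm\mu}$ $(\mu\in Q_+)$. We write
$C=k_\delta$. The automorphism $\tau_z$ multiplies $e_0$ by $z$ and $f_0$ by $z^{-1}$, and
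fixes the other generators.

\subsection{}
Let $(\rho,V)$ be the vector representation of $U'$ described in the Appendix. It has a
basis $v_1,\dots,v_N$ with $\rho(k_\lambda)v_a=q^{(\lambda|\eta_a)}v_a$; in particular
$\rho(C)=1$. We use the same formula for $\lambda\in Q+\Z\epsilon_1$. For $A_l^{(1)}$ this
requires adjoining $q^{1/(l+1)}$ to $F$, which affects none of our statements. Put
$\rho_z=\rho\circ\tau_z$. The Appendix also lists scalars $\zeta_1,\dots,\zeta_M$ and a
nonzero $U'$ invariant vector $w$ of
$(\rho_{\zeta_1}\otimes\cdots\otimes\rho_{\zeta_M},V^{\otimes M})$. Up to signs the
$\zeta_k$ are distinct powers of $q$, so that
\begin{equation}
\zeta_1^n+\cdots+\zeta_M^n\ne0\qquad(n\ne0).\label{eq:zeta}
\end{equation}
We say that an $N\times N$ matrix $X$ has its weights in a set $S$ if $X_{ab}=0$ whenever
$\eta_a-\eta_b\notin S$.

\begin{lm}\label{lm:schur}
Let $Z\in M_N(F)$ have a single weight $\beta$. If $Z$ commutes with
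$\rho(f_0),\dots,\rho(f_l)$, or with $\rho(e_0),\dots,\rho(e_l)$, then $Z$ is a scalar.
\end{lm}
\pf The matrices in the Appendix show that each $v_a$ generates $V$ under either family.
So it suffices to find an eigenvector of $Z$ among the $v_a$. If $\beta=0$, take $v_1$.
Otherwise take $a$ with $(\eta_a|\beta)$ maximal; then $Zv_a=0$. \qed

\subsection{}
Let $\Theta=\sum_{\mu\in Q_+}\Theta_\mu$, $\Theta_\mu\in U^+_\mu\otimes U^-_{-\mu}$, be
the quasi-$R$ matrix \cite{T}, \cite[Chapter 4]{Lt}. It is normalized by $\Theta_0=1$ and
$\Delta'(x)\Theta=\Theta\,\Psi(\Delta(x))$, where the automorphism $\Psi$ of $U\otimes U$
commutes with the flip, fixes $k_\lambda\otimes1$, and sends $e_i\otimes1$,
$f_i\otimes1$ to $e_i\otimes k_i^{-1}$, $f_i\otimes k_i$. In particular
\begin{equation}
\Theta_{\alpha_i}=-(q_i-q_i^{-1})e_i\otimes f_i.\label{eq:theta}
\end{equation}
With the matrix units $E_{ab}$ and $\T=\sum_aE_{aa}\otimes k_{\eta_a}$, put
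\begin{gather*}
\hL^+(z)=(\rho_z\otimes1)(\Theta)\,\T^{-1},\qquad
\hL^-(z)=\T\,(\rho_z\otimes1)(\Theta_{21}^{-1}),\\
R(z)=q^{(\eta_1|\eta_1)}(1\otimes\rho)\hL^+(z).
\end{gather*}
Then, apart from constant factors,
\begin{equation}
(1\otimes\rho_z)\hL^+(z')=R_{12}(z'/z),\qquad
(1\otimes\rho_z)\hL^-(z')=R_{21}(z/z')^{-1}.\label{eq:eval}
\end{equation}

\section{$L$ operator formalism}

\subsection{}
The algebra $\A=\A(g)$ is generated by invertible elements $C$, $D$ and the coefficients
of two matrices
$$
L^\pm(z)=\sum_{a,b}\sum_{n\ge0}E_{ab}\otimes L^\pm_{ab}[\mp n]z^{\pm n},
$$
where $L^+[0]$ is upper and $L^-[0]$ is lower triangular. The element $C$ is central,
$DL^\pm_{ab}[\mp n]D^{-1}=q^{\mp n}L^\pm_{ab}[\mp n]$, and $L^+_{aa}[0]$, $L^-_{aa}[0]$ are
inverse to each other and equal to $1$ if $\eta_a=0$. The remaining relations are
\begin{gather}
R_{12}(z/z')L_1^\pm(z)L_2^\pm(z')=L_2^\pm(z')L_1^\pm(z)R_{12}(z/z'),\label{eq:rll1}\\
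R_{12}(Cz/z')L_1^+(z)L_2^-(z')=L_2^-(z')L_1^+(z)R_{12}(C^{-1}z/z'),\label{eq:rll2}\\
L_1^\pm(\zeta_1z)\cdots L_M^\pm(\zeta_Mz)\,(w\otimes1)=w\otimes1,\label{eq:lw}\\
GL^\pm(z)G^{-1}=L^\pm(-z),\quad G=\diag(1,\dots,1,-1)\qquad
\mbox{for }g=D_{l+1}^{(2)}.\label{eq:G}
\end{gather}
We recall the standard construction of \cite{FRT}, \cite{RS}, \cite{FR}. The algebra $\A$
is a Hopf algebra in which $C$, $D$ are group-like and
\begin{equation}
\begin{split}
\Delta(L^+_{ab}(z))&=\sum_cL^+_{cb}(C_2^{-1}z)\otimes L^+_{ac}(z),\\
\Delta(L^-_{ab}(z))&=\sum_cL^-_{cb}(z)\otimes L^-_{ac}(C_1^{-1}z),
\end{split}\label{eq:copL}
\end{equation}
with $C_1=C\otimes1$, $C_2=1\otimes C$. The assignment $L^\pm(z)\mapsto\hL^\pm(z)$,
$C\mapsto k_\delta$, $D\mapsto k_{\Lambda_0/d_0}$ defines a Hopf algebra homomorphism
$\phi:\A\to\U$. Indeed, for $\hL^\pm$ the relations (\ref{eq:rll1}), (\ref{eq:rll2}) are
the Yang--Baxter equation, (\ref{eq:lw}) and (\ref{eq:copL}) come from the two coproduct
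formulas of the universal $R$ matrix, and (\ref{eq:G}) from $G\rho_zG^{-1}=\rho_{-z}$.
We shall construct the inverse of $\phi$.

\subsection{}
Let $\A'$ be the subalgebra generated by $C^{\pm1}$ and the coefficients of $L^\pm(z)$, and
put $\pi_z=\rho_z\circ\phi$ on $\A'$. In $\pi_{z/C}\otimes1$ the variable $z$ is replaced
by $zC^{-1}$, with $C$ placed in the second factor.

\begin{lm}\label{lm:int}
For all $x\in\A'$,
\begin{align*}
(\pi_z\otimes1)\Delta'(x)\cdot L^+(z)&=L^+(z)\cdot(\pi_{z/C}\otimes1)\Delta(x),\\
(\pi_{z/C}\otimes1)\Delta'(x)\cdot L^-(z)&=L^-(z)\cdot(\pi_z\otimes1)\Delta(x).
\end{align*}
\end{lm}
\pf The elements satisfying these identities form a subalgebra, which contains
$C^{\pm1}$. Give the number 2 to the space on which $\pi_z$ acts. By (\ref{eq:eval}) and
(\ref{eq:copL}), the maps $(\pi_z\otimes1)\Delta'$ and $(\pi_z\otimes1)\Delta$ send
\begin{align*}
L_1^+(z')&\quad\mbox{to}\quad R_{12}(z'/z)L_1^+(z')\quad\mbox{and}\quad
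L_1^+(z')R_{12}(C^{-1}z'/z),\\
L_1^-(z')&\quad\mbox{to}\quad R_{21}(Cz/z')^{-1}L_1^-(z')\quad\mbox{and}\quad
L_1^-(z')R_{21}(z/z')^{-1},
\end{align*}
up to a constant factor common to each line. Hence for the entries of $L^\pm(z')$ the
identities are exactly (\ref{eq:rll1}) and (\ref{eq:rll2}). \qed

For the inductions we fix an additive map $\chi:\Gamma\to\Z$. Take
$\chi(\epsilon_i)=l+2-2i$ for $A_l^{(1)}$ and $\chi(\epsilon_i)=l+1-i$ otherwise, and take
$\chi(\delta)$ larger than every $\chi(\eta_a-\eta_b)$. Then $\chi(\alpha_i)>0$ for all
$i$, and $\chi(\eta_a)$ decreases strictly with $a$, except at $a=N$ for $D_{l+1}^{(2)}$.
We call $\mu=\eta_a-\eta_b+n\delta$ the degree of $L^+_{ab}[-n]$ and of $L^-_{ba}[n]$. For
$D_{l+1}^{(2)}$, (\ref{eq:G}) gives $L^+_{aN}[0]=L^-_{Na}[0]=0$ $(a<N)$. Thus in all cases
\begin{equation}
\chi(\mu)>0\ \mbox{ for every nonzero }L^+_{ab}[-n],\ L^-_{ba}[n]
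\mbox{ with }a\ne b\mbox{ or }n>0.\label{eq:chi}
\end{equation}

\begin{lm}\label{lm:cartan}
There is a homomorphism $\lambda\mapsto k_\lambda$ from $\Gamma$ to the group-like elements
of $\A$ with $k_{\eta_a}=L^-_{aa}[0]$, $k_\delta=C$, $k_{\Lambda_0/d_0}=D$. A coefficient
of $L^\pm(z)$ of degree $\mu$ has weight $\mp\mu$.
\end{lm}
\pf The elements $K_c=L^-_{cc}[0]$ are group-like by triangularity. Lemma \ref{lm:int} for
$x=K_c$ reads
$K_cL^\pm_{ab}(z)K_c^{-1}=q^{-(\eta_c|\eta_a-\eta_b)}L^\pm_{ab}(z)$. So the $K_c$, $C$,
$D$ commute, and we can define $k_\lambda$ by $k_{\epsilon_i}=K_i$ $(1\le i\le l)$ and the
prescribed values at $\delta$, $\Lambda_0/d_0$. The weights are then as stated. Suppose
that $v_{b_1}\otimes\cdots\otimes v_{b_M}$ occurs in $w$, and take its coefficient in the
constant term of (\ref{eq:lw}). Since $w$ has weight zero, only diagonal entries
contribute, by (\ref{eq:chi}). Hence $K_{b_1}\cdots K_{b_M}=1$. Together with $K_a=1$ for
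$\eta_a=0$, this gives $K_a=k_{\eta_a}$ for all $a$. \qed

The next lemma is the main point of this section.

\begin{lm}\label{lm:van}
Let $y\in\A'$ be a nonzero element of weight $\mu\in Q$ such that $\phi(y)=0$ and
$\Delta(y)=y\otimes k_\lambda+k_{\lambda'}\otimes y$ with $\lambda,\lambda'\in Q$. Then
both $\mu$ and $\lambda-\lambda'$ lie in $\Z\delta$.
\end{lm}
\pf As $\pi_z(y)=0$, Lemma \ref{lm:int} becomes
$$
(\rho(k_\lambda)\otimes y)L^\pm(z)=L^\pm(z)(\rho(k_{\lambda'})\otimes y).
$$
The constant term of the $(a,a)$ entry is
$q^{(\lambda|\eta_a)}yk_{\mp\eta_a}=q^{(\lambda'|\eta_a)}k_{\mp\eta_a}y$. Therefore
$(\lambda-\lambda'|\eta_a)=\mp(\mu|\eta_a)$ for both signs, and both sides are zero. Since
the $\eta_a$ span $\Q\otimes\bQ$, the claim follows. \qed

Now $\T$ is defined over $\A$ as well. Put $\LL^+(z)=L^+(z)\T$ and
$\LL^-(z)=\T^{-1}L^-(z)$. Let $\LL^\pm_\mu\in M_N(F)\otimes\A$ be the part of
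$\LL^\pm(z)$ of degree $\mu$, with the power of $z$ omitted. Then $\LL^\pm_0=1$, and
$\chi(\mu)>0$ for any other nonzero $\LL_\mu^\pm$. If $y$ is an entry of $\LL_\mu^+$ or of
$\LL^-_\mu$ $(\mu\ne0)$, then (\ref{eq:copL}) gives respectively
\begin{equation}
\Delta(y)=y\otimes k_{-\mu}+1\otimes y+\cdots,\qquad
\Delta(y)=y\otimes1+k_\mu\otimes y+\cdots.\label{eq:dots}
\end{equation}
Each omitted term is, up to factors $k_\lambda$, the tensor product of entries of
$\LL^\pm_{\mu'}$ and $\LL^\pm_{\mu''}$ with $\mu'+\mu''=\mu$ and $\mu',\mu''\ne0$.

\begin{lm}\label{lm:iota}
(1) $\LL^\pm_\mu=0$ unless $\mu\in Q_+$.

(2) There is an algebra homomorphism $\iota:\U\to\A$ with $\phi\circ\iota={\rm id}$ and
$\iota(k_\lambda)=k_\lambda$, such that $\iota(e_i),\iota(f_i)$ lie in $\A'$ and satisfy
(\ref{eq:Delta}).
\end{lm}
\pf (1) Take a counterexample with $\chi(\mu)$ minimal, and a nonzero entry $y$. In an
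omitted term of (\ref{eq:dots}), one of $\mu',\mu''$ is outside $Q_+$, so this term
vanishes by minimality. Also $\phi(y)=0$, because $\Theta$ is supported on $Q_+$. Lemma
\ref{lm:van} gives $\mu\in\Z\delta$. As $\chi(\mu)>0$, this means $\mu\in Q_+$, a
contradiction.

(2) By (1), no term is omitted in (\ref{eq:dots}) when $\mu=\alpha_i$. By
(\ref{eq:theta}), a suitable multiple of an entry of $\LL^+_{\alpha_i}$ is mapped by
$\phi$ to $f_i$, and a multiple of an entry of $\LL^-_{\alpha_i}$ to $e_i$. Choose such
elements of $\A'$ and call them again $f_i$, $e_i$. They have weights $-\alpha_i$,
$\alpha_i$ and satisfy (\ref{eq:Delta}).

It remains to show that any element $y\in\A'$ of the form (\ref{eq:ef}) or
(\ref{eq:serre}) is zero. Certainly $\phi(y)=0$. By the usual computation, which uses only
(\ref{eq:Delta}) and the weights \cite[Chapter 4]{Ja}, $\Delta(y)$ equals
$$
y\otimes k_j^{-1}+k_i\otimes y,\qquad y\otimes1+k_\mu\otimes y,\qquad
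y\otimes k_{-\mu}+1\otimes y
$$
in the three cases, where $\mu=\alpha_j+(1-a_{ij})\alpha_i$. For $i\ne j$ the weight of
$y$ is $\alpha_i-\alpha_j$ or $\pm\mu$. It is not orthogonal to $\alpha_i$, hence not in
$\Z\delta$. For $i=j$ we have $\lambda-\lambda'=-2\alpha_i\notin\Z\delta$. So $y=0$ by
Lemma \ref{lm:van}. \qed

\begin{lm}\label{lm:onto}
The map $\iota$ is surjective.
\end{lm}
\pf Let $\B=\iota(\U)$. We show by induction on $\chi(\mu)$ that the entries of
$\LL^\pm_\mu$ lie in $\B$. This is clear for $\mu=0$, so let $\mu\ne0$. Apply the first
identity of Lemma \ref{lm:int} to $f_i$ and the second to $e_i$. Moving $\T$ to the
outside by Lemma \ref{lm:cartan} and comparing degrees, we get for $0\le i\le l$
\begin{align*}
[\rho(f_i)\otimes1,\LL^+_\mu]&=\LL^+_{\mu-\alpha_i}(\rho(k_i)\otimes f_i)
-(\rho(k_i^{-1})\otimes f_i)\LL^+_{\mu-\alpha_i},\\
[\rho(e_i)\otimes1,\LL^-_\mu]&=\LL^-_{\mu-\alpha_i}(\rho(k_i)\otimes e_i)
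-(\rho(k_i^{-1})\otimes e_i)\LL^-_{\mu-\alpha_i}.
\end{align*}
The right hand sides have their entries in $\B$. So any linear form on $\A$ which kills
$\B$ turns $\LL_\mu^\pm$ into a scalar matrix, by Lemma \ref{lm:schur}. In other words
$$
\LL^\pm_\mu\equiv1\otimes y\quad{\rm mod}\ M_N(F)\otimes\B,
$$
where $y$ is the $(1,1)$ entry. If $\mu\notin\Z\delta$, then $y=0$ and we are done.

Let $\mu=n\delta$. Then $y$ commutes with the entries of $\T$. Expand the left hand side
of (\ref{eq:lw}) and keep the terms whose degrees $\mu_1,\dots,\mu_M$ add up to $\mu$;
their sum is zero. If no $\mu_k$ equals $\mu$, the term lies in $V^{\otimes M}\otimes\B$
by induction. The term with $\mu_k=\mu$ is congruent to $\zeta_k^{\pm n}\,w\otimes y$,
since $\T_1\cdots\T_M$ fixes $w\otimes1$. Hence $(\sum_k\zeta_k^{\pm n})y\in\B$, and
$y\in\B$ by (\ref{eq:zeta}). \qed

Since $\phi\circ\iota={\rm id}$ and $\iota$ is surjective, we have proved

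\begin{thm}\label{thm:iso}
For each $g$ listed in 2.1, the Hopf algebra homomorphism $\phi:\A(g)\to U_q^\Gamma(g)$ is
bijective.
\end{thm}

\section{The elements $h_{i,\pm1}$}

\subsection{}
From now on $g$ is $A_l^{(1)}$, $B_l^{(1)}$, $C_l^{(1)}$ or $D_l^{(1)}$, and $i,j$ run over
$1,\dots,l$. The extended affine Weyl group contains the translations $\omega_i^\vee$,
acting on $Q$ by $\alpha\mapsto\alpha-(\alpha|\omega_i^\vee)\delta$. To each of its
elements $\tilde w$ is attached an automorphism $T_{\tilde w}$ of $U'$. Diagram
automorphisms permute the generators, and a simple reflection $s_m$ $(0\le m\le l)$ acts by
Lusztig's $T_m=T''_{m,1}$, so that $T_m(e_m)=-f_mk_m$ and $T_m(f_m)=-k_m^{-1}e_m$. We use
the following properties \cite[5.2.2, 37.1.2, Chapters 39, 40]{Lt}, \cite{Be}.

(T1) $T_{\tilde w}T_{\tilde w'}=T_{\tilde w\tilde w'}$ when the lengths add up, and
$T_{\tilde w}(k_\lambda)=k_{\tilde w(\lambda)}$. The $T_{\tilde w}$ commute with the
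anti-involution $\Omega$ which exchanges $e_m$ and $f_m$ and inverts $k_\lambda$ and $q$.

(T2) If $\tilde w(\alpha_i)$ is positive, then $T_{\tilde w}(e_i)\in U^+$. If
$\tilde w(\alpha_i)=\alpha_m$, then $T_{\tilde w}(e_i)=e_m$.

(T3) There are $t_j\in GL(V)$ with $\rho(T_jx)=t_j\rho(x)t_j^{-1}$ for $x\in U'$. One has
$t_jv=(-q_j)^nf_j^{(n)}v$ if $e_jv=0$, $k_jv=q_j^nv$, and $t_jv=e_j^{(n)}v$ if $f_jv=0$,
$k_jv=q_j^{-n}v$.

Choose signs $o(i)$ which are opposite at adjacent vertices. For $m\in\Z$ and $r>0$ set
\begin{gather*}
x^+_{i,m}=o(i)^mT_{\omega_i^\vee}^{-m}(e_i),\qquad
x^-_{i,m}=o(i)^mT_{\omega_i^\vee}^{m}(f_i),\\
\phi^-_{i,0}=k_i,\quad\phi^-_{i,r}=(q_i-q_i^{-1})C^r[e_i,x^-_{i,r}],\qquad
\phi^+_{i,0}=k_i^{-1},\quad\phi^+_{i,-r}=\Omega(\phi^-_{i,r}),\\
h_{i,1}=Ck_i^{-1}[e_i,x^-_{i,1}],\qquad h_{i,-1}=\Omega(h_{i,1}),
\end{gather*}
and $\phi^\pm_{i,\pm r}=0$. By Beck's theorem \cite{Be} (see also \cite{Da2}), these
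elements identify Drinfeld's realization with $U$. Of its relations we need only the
following, written in the normalization of \cite{HM}:
\begin{gather}
[h_{i,r},x^\pm_{j,m}]=\pm[a_{ij}]_i\,C^{(r\mp1)/2}x^\pm_{j,m+r}\qquad(r=1,-1),
\label{eq:hx}\\
(q_i-q_i^{-1})[x^+_{i,m},x^-_{i,n}]=C^{-n}\phi^-_{i,m+n}-C^{-m}\phi^+_{i,m+n},
\label{eq:xx}\\
x^+_{i,1}e_j-q^{(\alpha_i|\alpha_j)}e_jx^+_{i,1}
=q^{(\alpha_i|\alpha_j)}e_ix^+_{j,1}-x^+_{j,1}e_i,\label{eq:quad}\\
[x^+_{i,1},e_j]=0\qquad(a_{ij}=0).\label{eq:comm}
\end{gather}

Since $\omega_i^\vee$ makes $\alpha_i$ negative, $\omega_i'=\omega_i^\vee s_i$ is shorter
than $\omega_i^\vee$, and $\omega_i'(\alpha_i)=\delta-\alpha_i$. By (T1) and (T2),
\begin{equation}
x^-_{i,1}=-o(i)C^{-1}k_iE_i,\qquad E_i=T_{\omega_i'}(e_i)\in U^+_{\delta-\alpha_i}.
\label{eq:E}
\end{equation}
In particular $h_{i,1}=o(i)(E_ie_i-q_i^{-2}e_iE_i)\in U^+_\delta$.

\subsection{}
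For $y\in U^+_\mu$, let $\Delta_{\beta,\beta'}(y)$ be the component of $\Delta(y)$ in
$U^+_\beta k_{\beta'}\otimes U^+_{\beta'}$ $(\beta+\beta'=\mu)$. Define $r_j$, $r_j'$ by
$\Delta_{\mu-\alpha_j,\alpha_j}(y)=r_j(y)k_j\otimes e_j$ and
$\Delta_{\alpha_j,\mu-\alpha_j}(y)=e_jk_{\mu-\alpha_j}\otimes r'_j(y)$. Recall that
\begin{equation}
(q_j-q_j^{-1})[y,f_j]=r_j(y)k_j-k_j^{-1}r_j'(y),\label{eq:r}
\end{equation}
and that for $0\ne\mu\in\bQ_+$ no nonzero $y\in U^+_\mu$ is killed by all the $r_j'$
\cite[1.2.15, 3.1.6, 33.1.5]{Lt}.

\begin{lm}\label{lm:cop}
We have
\begin{align*}
\Delta(h_{i,1})&=h_{i,1}\otimes1+C\otimes h_{i,1}
-(q_i-q_i^{-1})[2]_i\,Cx^-_{i,1}\otimes e_i+\cdots,\\
\Delta(h_{i,-1})&=h_{i,-1}\otimes C^{-1}+1\otimes h_{i,-1}
+(q_i-q_i^{-1})[2]_i\,f_i\otimes C^{-1}x^+_{i,-1}+\cdots,
\end{align*}
where the two factors of each omitted term have weights $-\beta$ and $\beta$ modulo
$\Z\delta$, for some $\beta\in\bQ_+\setminus\{0,\alpha_i\}$.
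\end{lm}
\pf Let $h=h_{i,1}$. By (\ref{eq:hx}) and (\ref{eq:E}),
$[h,f_j]=-[a_{ij}]_iCx^-_{j,1}$ lies in $U^+k_j$. Comparing with (\ref{eq:r}) by the
triangular decomposition, we find $r_j'(h)=0$ for all $j$, and
$r_i(h)k_i=-(q_i-q_i^{-1})[2]_iCx^-_{i,1}$.

Let $0\ne\beta\in\bQ_+$, and write
$\Delta_{\beta,\delta-\beta}(h)=\sum_sy_sk_{\delta-\beta}\otimes y_s'$ with linearly
independent $y_s'$. By coassociativity, $r_j'(h)=0$ implies $r_j'(y_s)=0$, so all $y_s$
vanish. Now $\alpha_0$ occurs in $\delta$ exactly once. Hence the only components left
are $C\otimes h$ and $\Delta_{\delta-\beta,\beta}(h)$ with $\beta\in\bQ_+$. This is the
first formula. The second follows from
$\Delta\circ\Omega=(\Omega\otimes\Omega)\circ\Delta'$. \qed

\subsection{}
If $\eta_a-\eta_b=\alpha_i$, we call $(a,b)$ an arrow of colour $i$. These are exactly the
positions of the nonzero entries of $\rho(e_i)$. We attach a scalar $p_{ab}$ to each
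arrow. For $A_l^{(1)}$, put $p_{i,i+1}=q^i$. For $B_l^{(1)}$, $C_l^{(1)}$, $D_l^{(1)}$, let
$\nu=q_0^{h^\vee/2}$, that is, $\nu=q^{2l-1}$, $q^{l+1}$, $q^{l-1}$ respectively, and put
\begin{gather*}
p_{i,i+1}=q_i^{\,i}\nu^{-1},\qquad p_{N-i,N+1-i}=q_i^{-i}\nu\qquad(1\le i<l),\\
B_l^{(1)}:\ p_{l,l+1}=q,\ p_{l+1,l+2}=q^{-1},\qquad C_l^{(1)}:\ p_{l,l+1}=1,\\
D_l^{(1)}:\ p_{l-1,l+1}=p_{l,l+2}=1.
\end{gather*}
Finally define $\kappa$ (the constant $b$ of \cite{HM}) by
$$
-o(l)\kappa=q^{-l-1}\ \ (A_l^{(1)}),\qquad(\xi/\xi')\nu^{-1}\ \ (B_l^{(1)}),\qquad
\nu^{-1}\ \ (C_l^{(1)},D_l^{(1)}),
$$
with $\xi,\xi'$ as in the Appendix. The weights $\eta_a$ are distinct, so
$\rho(h_{i,\pm1})$ is diagonal.

\begin{lm}\label{lm:rep}
Let $(a,b)$ be an arrow of colour $i$, and $\gamma_{ab}=\kappa p_{ab}$. For $r=1,-1$,
\begin{gather*}
\rho(h_{i,r})_{aa}-\rho(h_{i,r})_{bb}=[2]_i\gamma_{ab}^{\,r},\\
\rho(x^+_{i,r})_{ab}=\gamma_{ab}^{\,r}\rho(e_i)_{ab},\qquad
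\rho(x^-_{i,r})_{ba}=\gamma_{ab}^{\,r}\rho(f_i)_{ba}.
\end{gather*}
\end{lm}
\pf Define $\gamma_{ab}$ by the first formula with $r=1$. Then (\ref{eq:hx}) with $j=i$
shows that $\gamma_{ab}\ne0$ and gives all the other formulas. We have to prove that
$\gamma_{ab}=\kappa p_{ab}$.

Let $(a,b)$, $(b,c)$ be arrows of colours $i$, $j$, which form the only path of length two
from $a$ to $c$. The $(a,c)$ entry of (\ref{eq:quad}) gives
$\gamma_{ab}=q^{(\alpha_i|\alpha_j)}\gamma_{bc}$, also when $i=j$. For $D_l^{(1)}$, the
$(l-1,l+2)$ entry of $[x^+_{l-1,1},e_l]=0$ gives $\gamma_{l-1,l}=\gamma_{l+1,l+2}$. These
relations connect all the arrows, and the $p_{ab}$ satisfy them too. So it is enough to
treat one arrow.

Let $\bar w$ be an element of the finite Weyl group with $\bar w(\alpha_i)=\theta$. The
roots ${\omega_i'}^{-1}(\alpha_j)=s_i(\alpha_j+\delta_{ij}\delta)$ $(1\le j\le l)$ are
positive, so the lengths of $\bar w$ and $\omega_i'$ add up. Moreover
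$\bar w\omega_i'(\alpha_i)=\alpha_0$. Thus (T1), (T2) and (\ref{eq:E}) yield
\begin{equation}
T_{\bar w}(x^-_{i,1})=-o(i)k_0^{-1}e_0.\label{eq:e0}
\end{equation}
Take the arrow $(a,b)=(i,i+1)$, for which $\rho(f_i)_{ba}=1$, and the reduced word
$\bar w$ in the table below. Let $t$ be the corresponding product of the $t_j$. Then (T3)
gives $tv_a=v_1$ and $tv_b=c\,\rho(e_0)v_1$, with $c$ as listed.
$$
\begin{array}{c|c|c|c}
g&i&\bar w&c\\ \hline
A_l^{(1)}&1&s_l\cdots s_2&(-q)^{l-1}\\
B_l^{(1)}&1&s_2\cdots s_{l-1}s_ls_{l-1}\cdots s_2&(-1)^{l-1}q^{4l-6}\,\xi'/\xi\\
C_l^{(1)}&l&s_1\cdots s_{l-1}&q^{l-1}\\
D_l^{(1)}&1&s_2\cdots s_{l-2}s_{l-1}s_ls_{l-2}\cdots s_2&(-1)^lq^{2l-4}
\end{array}
$$
Indeed, starting from $v_b$, each letter $s_j$ lowers the current basis vector and
contributes $-q_j$ times an entry $\pm1$ of $\rho(f_j)$. The only exception is
$t_lv_l=-q^2(\xi'/\xi)v_{l+2}$ for $B_l^{(1)}$. Applying (\ref{eq:e0}) to $v_1=tv_a$, we
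get $c\,\gamma_{ab}=-o(i)q_0^{-1}$. Now $o(l)=(-1)^{l-1}o(1)$ for $A_l^{(1)}$,
$B_l^{(1)}$, and $o(l)=(-1)^lo(1)$ for $D_l^{(1)}$. Hence in the four cases
$$
-o(l)\gamma_{ab}=q^{-l},\qquad(\xi/\xi')q^{4-4l},\qquad q^{-l-1},\qquad q^{3-2l},
$$
which is $-o(l)\kappa p_{ab}$. \qed

\section{$L$ operators and Drinfeld's generators}

We identify $\A$ with $\U$ by $\phi$ for the moment. Lemma \ref{lm:int} then holds for
$x\in U'$, with $\pi_z=\rho_z$. The constant terms of $L^\pm(z)$ are triangular with
invertible diagonal. So there is a unique factorization
$$
L^\pm(z)=L^{\pm,u}(z)L^{\pm,d}(z)L^{\pm,l}(z)
$$
over $\U[[z^{\pm1}]]$ into an upper unitriangular, a diagonal and a lower unitriangular
matrix. Fix the sign, and write $L=L^uL^dL^l$. For $x\in U'$, Lemma \ref{lm:int} has the
form $X'L=LX$, where $X'$ comes from $\Delta'(x)$ and $X$ from $\Delta(x)$. Equivalently,
\begin{equation}
(L^u)^{-1}X'L^u\cdot L^d=L^d\cdot L^lX(L^l)^{-1}.\label{eq:conj}
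\end{equation}

Let $r=-1$ for $L^+$ and $r=1$ for $L^-$, and take $x=h_{i,r}$. By Lemma \ref{lm:cop},
$$
X'=H+Y',\qquad X=H+Y,\qquad H=z^r\rho(h_{i,r})\otimes1+1\otimes h_{i,r},
$$
where $Y'$ has its weights in $\bQ_+\setminus\{0\}$ and $Y$ in $-\bQ_+\setminus\{0\}$.
(The shift by $C$ in Lemma \ref{lm:int} cancels the factor $C^{\pm1}$ in the coproduct.)

\begin{lm}\label{lm:split}
The matrices $L^u$ and $L^l$ have their weights in $\bQ_+$ and $-\bQ_+$, and
\begin{equation}
[H,L^u]=-Y'L^u,\qquad[H,L^l]=L^lY.\label{eq:split}
\end{equation}
\end{lm}
\pf The matrix $(L^u)^{-1}X'L^u$ is upper triangular, $L^lX(L^l)^{-1}$ is lower
triangular, and both have diagonal part $H$. By (\ref{eq:conj}) both are diagonal, hence
equal to $H$. This is (\ref{eq:split}).

The only pair $a<b$ with $\eta_a-\eta_b\notin\bQ_+$ is $(l,l+1)$ for $D_l^{(1)}$. In that
case take $i=l-1$ and $h=h_{l-1,r}$. The scalar $c=\rho(h)_{ll}-\rho(h)_{l+1,l+1}$ is
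nonzero, since $\rho(h)_{l-1,l-1}$ differs from $\rho(h)_{ll}$ by Lemma \ref{lm:rep}, and
equals $\rho(h)_{l+1,l+1}$ by $[h,e_l]=0$. Now (\ref{eq:split}) gives
$$
(c+z^{-r}\ad h)L^u_{l,l+1}=0,\qquad(c-z^{-r}\ad h)L^l_{l+1,l}=0,
$$
where $\ad h=[h,\,\cdot\,]$. These operators are invertible on $\U[[z^{-r}]]$, so both
entries vanish. \qed

Introduce the series
\begin{align*}
e_i^+(z)&=\sum_{m>0}x^+_{i,-m}z^m,&f_i^+(z)&=\sum_{m\ge0}x^-_{i,-m}z^m,&
\phi_i^+(z)&=\sum_{m\ge0}\phi^+_{i,-m}z^m,\\
e_i^-(z)&=\sum_{m\ge0}x^+_{i,m}z^{-m},&f_i^-(z)&=\sum_{m>0}x^-_{i,m}z^{-m},&
\phi_i^-(z)&=\sum_{m\ge0}\phi^-_{i,m}z^{-m}.
\end{align*}

\begin{thm}\label{thm:main}
Let $g=A_l^{(1)}$, $B_l^{(1)}$, $C_l^{(1)}$ or $D_l^{(1)}$, and regard Drinfeld's
generators as elements of $\A(g)$ through the isomorphism $\tau_\kappa\circ\phi$. For
every arrow $(a,b)$ of colour $i$,
\begin{gather*}
L^{\pm,u}_{ab}(z)=\mp(q_i-q_i^{-1})\,\rho(e_i)_{ab}\,f_i^\pm(p_{ab}C^{-(1\mp1)/2}z),\\
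L^{\pm,l}_{ba}(z)=\mp(q_i-q_i^{-1})\,\rho(f_i)_{ba}\,e_i^\pm(p_{ab}C^{-(1\pm1)/2}z),\\
L^{\pm,d}_{aa}(z)L^{\pm,d}_{bb}(z)^{-1}=L^{\pm,d}_{bb}(z)^{-1}L^{\pm,d}_{aa}(z)
=\phi_i^\pm(p_{ab}z).
\end{gather*}
\end{thm}
\pf We have $\tau_\kappa(\hL^\pm(z))=\hL^\pm(z/\kappa)$. So we may keep the identification
by $\phi$ and prove the formulas with $p_{ab}z$ replaced by $s=\kappa p_{ab}z$.

Put $\partial=[2]_i^{-1}\ad h_{i,r}$. The root $\alpha_i$ is not a sum of two nonzero
elements of $\bQ_+$. Hence, by Lemmas \ref{lm:rep} and \ref{lm:split}, the $(a,b)$ and
$(b,a)$ entries of (\ref{eq:split}) are
$$
[2]_i(s^r+\partial)L^u_{ab}=-Y'_{ab},\qquad[2]_i(-s^r+\partial)L^l_{ba}=Y_{ba}.
$$
Only the third terms displayed in Lemma \ref{lm:cop} contribute to $Y'_{ab}$ and $Y_{ba}$.
Evaluating them by Lemma \ref{lm:rep}, we obtain
\begin{align*}
(1+s\partial)L^{+,u}_{ab}&=-(q_i-q_i^{-1})\rho(e_i)_{ab}\,x^-_{i,0},\\
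(1-s\partial)L^{+,l}_{ba}&=-(q_i-q_i^{-1})\rho(f_i)_{ba}\,sC^{-1}x^+_{i,-1},\\
(1+s^{-1}\partial)L^{-,u}_{ab}&=(q_i-q_i^{-1})\rho(e_i)_{ab}\,s^{-1}Cx^-_{i,1},\\
(1-s^{-1}\partial)L^{-,l}_{ba}&=(q_i-q_i^{-1})\rho(f_i)_{ba}\,x^+_{i,0}.
\end{align*}
By (\ref{eq:hx}), $\partial x^+_{i,m}=C^{(r-1)/2}x^+_{i,m+r}$ and
$-\partial x^-_{i,m}=C^{(r+1)/2}x^-_{i,m+r}$. Inverting the four operators by geometric
series gives the first two formulas.

For the third, take in (\ref{eq:conj}) the $(a,b)$ entry for $x=e_i$ and the $(b,a)$ entry
for $x=f_i$. By (\ref{eq:Delta}) and the first assertion of Lemma \ref{lm:split}, they are
\begin{gather*}
\bigl(\rho(e_i)_{ab}k_i+[e_i,L^u_{ab}]\bigr)L^d_{bb}=\rho(e_i)_{ab}L^d_{aa},\\
\rho(f_i)_{ba}L^d_{aa}=L^d_{bb}\bigl(\rho(f_i)_{ba}k_i^{-1}+[L^l_{ba},f_i]\bigr).
\end{gather*}
Inserting the formulas just proved, we get
\begin{align*}
L^d_{aa}(L^d_{bb})^{-1}&=k_i\mp(q_i-q_i^{-1})[e_i,f_i^\pm(C^{-(1\mp1)/2}s)],\\
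(L^d_{bb})^{-1}L^d_{aa}&=k_i^{-1}\mp(q_i-q_i^{-1})[e_i^\pm(C^{-(1\pm1)/2}s),f_i].
\end{align*}
Both right hand sides equal $\phi_i^\pm(s)$ by (\ref{eq:xx}). \qed

\noindent{\it Remark.} Theorems \ref{thm:iso} and \ref{thm:main} are Theorems 3.1 and 5.1
of \cite{HM}. The congruences in the latter concern exactly the entries attached to
arrows, and the sign $\epsilon$ used there distinguishes the two arrows of one colour.

\appendix
\section{The module $(\rho,V)$ and the vector $w$}

These are the representations of \cite{J2}, in the bases used in \cite{HM}. We omit the
symbol $\rho$. Unless $f_i$ is displayed, it is the transpose of $e_i$.

\subsection{$g=A_l^{(1)}$}
Here $N=M=l+1$, $\eta_a=\epsilon_a$ $(a\le l)$ and
$\eta_N=-\epsilon_1-\cdots-\epsilon_l$. We have $e_i=E_{i,i+1}$ $(1\le i\le l)$,
$e_0=E_{N1}$, $\zeta_k=q^{-2(k-1)}$ and
$$
w=\sum_{\sigma\in S_{l+1}}(-q)^{{\rm length}(\sigma)}
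v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(l+1)}.
$$

\subsection{The other types}
The weights $(\eta_1,\dots,\eta_N)$ are
$$
\begin{array}{ll}
(\epsilon_1,\dots,\epsilon_l,0,-\epsilon_l,\dots,-\epsilon_1)
&\mbox{for }B_l^{(1)},\ A_{2l}^{(2)},\\
(\epsilon_1,\dots,\epsilon_l,-\epsilon_l,\dots,-\epsilon_1)
&\mbox{for }C_l^{(1)},\ D_l^{(1)},\ A_{2l-1}^{(2)},\\
(\epsilon_1,\dots,\epsilon_l,0,-\epsilon_l,\dots,-\epsilon_1,0)
&\mbox{for }D_{l+1}^{(2)}.
\end{array}
$$
Put $a'=N+1-a$, except that for $D_{l+1}^{(2)}$ we put $a'=N-a$ $(a<N)$ and $N'=N$. Fix
$\xi,\xi'\in F$ with $\xi\xi'=q+q^{-1}$. For $1\le i<l$ let
$e_i=E_{i,i+1}-E_{(i+1)',i'}$, and for $i=l$ let
$$
\begin{array}{ll}
e_l=\xi(E_{l,l+1}-E_{l+1,l+2}),\ \ f_l=\xi'(E_{l+1,l}-E_{l+2,l+1})
&(B_l^{(1)},A_{2l}^{(2)},D_{l+1}^{(2)}),\\
e_l=E_{l,l+1}&(C_l^{(1)},A_{2l-1}^{(2)}),\\
e_l=E_{l-1,l+1}-E_{l,l+2}&(D_l^{(1)}).
\end{array}
$$
For $A_{2l}^{(2)}$ and $A_{2l-1}^{(2)}$, these $e_i$, $f_i$ are to be conjugated by
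$\diag(1,\dots,1,-1,1,-1,\dots)$, whose first $-1$ is in position $l+2$. For $i=0$,
$$
\begin{array}{ll}
e_0=E_{N1}&(C_l^{(1)},A_{2l}^{(2)}),\\
e_0=E_{N-1,1}-E_{N2}&(B_l^{(1)},D_l^{(1)}),\\
e_0=E_{N-1,1}+E_{N2}&(A_{2l-1}^{(2)}),\\
e_0=\xi(E_{N1}+E_{N-1,N}),\ \ f_0=\xi'(E_{1N}+E_{N,N-1})&(D_{l+1}^{(2)}).
\end{array}
$$
Finally $M=2$ and $\zeta_1=1$, while $\zeta_2$ is $-q_0^{-h^\vee/2}$ for $A_{2l}^{(2)}$,
$-q_0^{-h^\vee}$ for $A_{2l-1}^{(2)}$ and $q_0^{-h^\vee}$ otherwise. The invariant vector
is $w=\sum_au_a\,v_a\otimes v_{a'}$ with all $u_a\ne0$. The values of the $u_a$, which are
tabulated in \cite{HM}, play no role above.

\end{document}
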